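\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture (Hooper \cite{Hooper}; see also \cite{LNZ})}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}

\title{A pigeonhole proof of the paucity of lattice triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E35, 30F60}
\keywords{Veech surfaces, lattice triangles, pigeonhole principle}

\begin{document}

\begin{abstract}
A rational triangle is a \emph{lattice triangle} if its unfolding is a Veech surface. Angdinata, Chen, Ono, Thorner, Zhang, and Zhang proved that lattice triangles make up a proportion at most $n^{-1+o(1)}$ of the obtuse triangles with denominator $n$. Starting from the same arithmetic form of the Mirzakhani--Wright rank obstruction, we replace their Fourier analysis and lattice point counting with one application of the pigeonhole principle. The argument gives more: if $p\pi/n$ and $q\pi/n$ are the acute angles of an obtuse lattice triangle with denominator $n$, then $pq\le 8\cdot 3^{\omega(n)}n$, where $\omega(n)$ counts the primes dividing $n$.
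\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Billiards in a rational triangle can be studied through straight-line flow on a compact translation surface, called the \emph{unfolding}, which is assembled from reflected copies of the triangle. Here \emph{rational} means that the angles have the form
\[
\Big(\frac{p\pi}{n},\frac{q\pi}{n},\frac{r\pi}{n}\Big),\qquad p+q+r=n,\qquad \gcd(p,q,r)=1,
\]
where $p,q,r$ belong to the set $\N$ of positive integers. One speaks of a \emph{lattice triangle} when the Veech group of the unfolding is a lattice in $\SL_2(\R)$. The problem of finding all such triangles goes back to Veech \cite{Veech}.

Kenyon and Smillie \cite{KS} and Puchta \cite{Puchta} settled the problem for acute and right triangles. The known obtuse examples are the two families
\[
\Big(\frac{\pi}{m},\frac{\pi}{m},\frac{(m-2)\pi}{m}\Big)\qquad\text{and}\qquad
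\Big(\frac{\pi}{2m},\frac{\pi}{m},\frac{(2m-3)\pi}{2m}\Big),
\]
due respectively to Veech \cite{Veech} and to Vorobets \cite{Vorobets} and Ward \cite{Ward}, and Hooper's triangle $(\frac{\pi}{12},\frac{\pi}{3},\frac{7\pi}{12})$ \cite{Hooper}.

\begin{conjecture}
There are no other obtuse lattice triangles.
\end{conjecture}

Larsen, Norton, and Zykoski \cite{LNZ} turned the rank obstruction of Mirzakhani and Wright \cite{MW} into a test in modular arithmetic (Proposition~\ref{prop:LNZ} below). They proved the conjecture when the obtuse angle is at least $3\pi/4$, and they confined the lattice triangles with obtuse angle greater than $2\pi/3$ to six one-parameter families. The remaining range $(\pi/2,2\pi/3]$ is known as the ``hard window.''

Angdinata, Chen, Ono, Thorner, Zhang, and Zhang \cite{ACOTZZ} showed that the same test eliminates almost every obtuse triangle. In their notation, for $n\ge5$, let
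\[
\begin{aligned}
\mathcal H_n&:=\{(p,q)\in\N^2\colon p+q<\tfrac n2,\ \gcd(p,q,n)=1\},\\
\mathcal L_n&:=\{(p,q)\in\mathcal H_n\colon (\tfrac{p\pi}{n},\tfrac{q\pi}{n},\tfrac{(n-p-q)\pi}{n})\text{ is a lattice triangle}\}.
\end{aligned}
\]
Thus $\mathcal H_n$ lists the obtuse triangles with denominator $n$ by their acute angles.

\begin{theorem}[{\cite[Theorem 1.1]{ACOTZZ}}]\label{thm:main}
Given $\varepsilon>0$, there is a number $c(\varepsilon)>0$ with
\[
\frac{\#\mathcal L_n}{\#\mathcal H_n}\le \frac{c(\varepsilon)}{n^{1-\varepsilon}}\qquad\text{for every integer } n\ge5.
\]
\end{theorem}

The proof in \cite{ACOTZZ}, which is the only earlier one that we know, estimates the number of units modulo $n$ that satisfy two inequalities in the test. It uses M\"obius inversion, Fourier expansion, and a dyadic analysis of dual lattices, and it then counts the ``resonant'' and ``degenerate'' pairs for which the estimate may fail. We construct one suitable unit instead. This leaves no exceptional pairs to count, and it gives a bound for each individual triangle. Let $\omega(n)$ be the number of distinct prime factors of $n$.

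\begin{theorem}\label{thm:pointwise}
If $n\ge5$ and $(p,q)\in\mathcal L_n$, then $pq\le 8\cdot3^{\omega(n)}n$.
\end{theorem}

Theorem~\ref{thm:main} follows by summing over $p$, in the explicit form
\begin{equation}\label{eqn:explicit}
\frac{\#\mathcal L_n}{\#\mathcal H_n}\le 1536\cdot 3^{\omega(n)}\,\frac{1+\log n}{n}\qquad(n\ge5).
\end{equation}

The idea is as follows. The test asks for a unit $a$ such that $(ap,aq)$ falls, modulo $n$, in the box $(0,2p)\times(0,2q)$. The center of this box is the point $(p,q)$ given by the trivial unit $a=1$. So we may take $a=1+b-b'$, where $(bp,bq)$ and $(b'p,b'q)$ are close modulo $n$, and the pigeonhole principle supplies such $b$ and $b'$. To make $a$ a unit, we also ask that $b$ and $b'$ have the same color in a proper coloring of the cycle $\Z/\ell\Z$, for each prime $\ell\mid n$.

The ingredients are classical. Without the colors, this is the box argument of Dirichlet and Thue for small solutions of linear congruences (see \cite{BR}), and the coloring is the usual $3$-coloring of a cycle. The symmetry $a\mapsto2-a$ about the trivial unit is already present in \cite[Theorem 7.5]{MW}. The closest arguments for triangles are those of \cite{Puchta} and \cite[\S\S7--8]{LNZ}, which find units by rational approximation together with bounds for Jacobsthal's function. Here the coloring takes the place of those bounds.

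\section{The rank obstruction in arithmetic form}\label{sec:rank}

For $x\in\Z$ and $d\in\N$, let $[x]_d\in\{0,1,\dots,d-1\}$ be the remainder of $x$ on division by $d$. Following \cite{LNZ}, call an integer $a$ a \emph{usable unit} modulo $n$ if $\gcd(a,n)=1$ and $2a\not\equiv2\pmod n$. The next statement is the only result on translation surfaces that we need. It is also the starting point of \cite{ACOTZZ}.

\begin{proposition}[Larsen--Norton--Zykoski {\cite[Proposition 2.1]{LNZ}}]\label{prop:LNZ}
Let $(p,q)\in\mathcal H_n$ and $r=n-p-q$. Suppose that some usable unit $a$ modulo $n$ satisfies two of
\[
[ap]_n<[2p]_n,\qquad [aq]_n<[2q]_n,\qquad [ar]_n<[2r]_n.
\]
Then $(p,q)\notin\mathcal L_n$.
\end{proposition}

We use only the first two inequalities. Their right-hand sides are $2p$ and $2q$, because $p,q<n/2$.

\section{Notation and preliminary lemmas}\label{sec:prelim}

The letter $\ell$ always denotes a prime. For $\delta>0$, we have the standard bound
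\begin{equation}\label{eqn:omega}
\frac{3^{\omega(n)}}{n^{\delta}}\le\prod_{\ell\mid n}\frac{3}{\ell^{\delta}}\le 3^{3^{1/\delta}},
\end{equation}
since each factor is at most $3$, and only those with $\ell<3^{1/\delta}$ exceed $1$.

Define the \emph{color} of an integer $b$ modulo $\ell$ by
\[
\kappa_\ell(b):=\begin{cases}
0&\text{if $[b]_\ell=0$,}\\
1&\text{if $[b]_\ell$ is odd,}\\
2&\text{if $[b]_\ell$ is even and nonzero.}
\end{cases}
\]

\begin{lemma}\label{lem:color}
If $b'\equiv b+1\pmod \ell$, then $\kappa_\ell(b')\ne\kappa_\ell(b)$.
\end{lemma}

\begin{proof}
Either $[b']_\ell=[b]_\ell+1$, and exactly one of the two remainders is odd, or $[b]_\ell=\ell-1$, and exactly one of them is zero.
\end{proof}

We also need to know that obtuse triangles are plentiful.

\begin{lemma}\label{lem:size}
If $n\ge5$, then $\#\mathcal H_n\ge n^2/192$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be the largest integer less than $n/4$, so that $n/4\le m+1\le 2m$. Every coprime pair in $\{1,\dots,m\}^2$ lies in $\mathcal H_n$. The pairs that are not coprime number at most $\sum_{d\ge2}(m/d)^2=(\pi^2/6-1)m^2<2m^2/3$. Hence $\#\mathcal H_n\ge m^2/3\ge n^2/192$.
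\end{proof}

\section{Proofs of Theorems~\texorpdfstring{\ref{thm:main} and~\ref{thm:pointwise}}{1.1 and 1.2}}\label{sec:proofs}

\subsection{Constructing a usable unit}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $(p,q)\in\mathcal H_n$ satisfy $pq>8\cdot3^{\omega(n)}n$. We show that $(p,q)\notin\mathcal L_n$. Give each integer $b$ with $0\le b<n/2$ the label
\[
\bigg(\Big\lfloor\frac{[bp]_n}{p}\Big\rfloor,\ \Big\lfloor\frac{[bq]_n}{q}\Big\rfloor,\ \big(\kappa_\ell(b)\big)_{\ell\mid n}\bigg).
\]
There are at least $n/2$ such integers, while the number of labels is at most
\[
\Big\lceil\frac np\Big\rceil\Big\lceil\frac nq\Big\rceil 3^{\omega(n)}\le\frac{4\cdot 3^{\omega(n)}n^2}{pq}<\frac n2.
\]
So two distinct integers $b,b'\in[0,n/2)$ have the same label. Put
\[
a:=1+b-b'.
\]

If a prime $\ell\mid n$ divided $a$, then $b'\equiv b+1\pmod\ell$, and Lemma~\ref{lem:color} would contradict $\kappa_\ell(b)=\kappa_\ell(b')$. Thus $a$ is a unit modulo $n$. It is usable because $0<|2a-2|=2|b-b'|<n$.

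The first entries of the two labels agree, so $x:=[bp]_n-[b'p]_n$ satisfies $|x|<p$. Now $ap\equiv p+x\pmod n$ and $0<p+x<2p<n$, so $[ap]_n<[2p]_n$. The second entries give $[aq]_n<[2q]_n$ in the same way. By Proposition~\ref{prop:LNZ}, $(p,q)\notin\mathcal L_n$.
\end{proof}

\subsection{Counting the remaining pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pointwise},
\[
\#\mathcal L_n\le\sum_{p=1}^{n}\frac{8\cdot3^{\omega(n)}n}{p}\le 8\cdot3^{\omega(n)}n(1+\log n).
\]
Dividing by $\#\mathcal H_n$ and applying Lemma~\ref{lem:size} gives \eqref{eqn:explicit}. The theorem follows from \eqref{eqn:omega} with $\delta=\varepsilon/2$ and the bound $1+\log n\ll_\varepsilon n^{\varepsilon/2}$.
\end{proof}

\begin{remark}\label{rem:window}
In the hard window we have $p+q\ge n/3$, so $\max(p,q)\ge n/6$. By Theorem~\ref{thm:pointwise}, every lattice triangle there satisfies
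\[
\min(p,q)\le48\cdot3^{\omega(n)},
\]
so its smallest angle is at most $n^{-1+o(1)}$. The window contains all coprime pairs with $n/6\le p,q<n/4$, and counting as in Lemma~\ref{lem:size} gives at least $\frac13(n/12)^2-O(n\log n)$ of these. Hence the proportion of lattice triangles within the window itself is also at most $n^{-1+o(1)}$.
\end{remark}

\begin{remark}\label{rem:sharp}
Up to the factor $16\cdot3^{\omega(n)}$, Theorem~\ref{thm:pointwise} is the best bound on $pq$ that the first two inequalities of Proposition~\ref{prop:LNZ} can give (compare the proof of \cite[Lemma 6.1]{LNZ}). Indeed, let $(p,q)\in\mathcal H_n$ have $\gcd(p,q)=1$ and $2pq\le n$, and suppose that $[ap]_n<2p$ and $[aq]_n<2q$. The integers $q[ap]_n$ and $p[aq]_n$ lie in $[0,n)$ and are congruent modulo $n$, so they are equal. This forces $([ap]_n,[aq]_n)$ to be $(0,0)$ or $(p,q)$. Hence $a\equiv0$ or $1\pmod n$, and $a$ is not a usable unit. Since this applies to all pairs $(1,q)\in\mathcal H_n$, these two inequalities alone cannot improve the exponent $-1$ in Theorem~\ref{thm:main}. We make no such claim for arguments that also use the third inequality.
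\end{remark}

\section*{Declaration on the use of AI}

This note was written by an AI system. The proofs have not been checked in a proof assistant. They rely on Proposition~\ref{prop:LNZ}, which is quoted from \cite{LNZ}, and on no result of \cite{ACOTZZ}.

\begin{thebibliography}{99}

\bibitem{ACOTZZ}
D.~K. Angdinata, E.~Chen, K.~Ono, J.~Thorner, Jiaxin Zhang, and Jujian Zhang, \emph{On the paucity of lattice triangles}, arXiv:2603.23928 (2026).

\bibitem{BR}
A.~Brauer and R.~L. Reynolds, \emph{On a theorem of Aubry--Thue}, Canad. J. Math. \textbf{3} (1951), 367--374.

\bibitem{Hooper}
W.~P. Hooper, \emph{Another Veech triangle}, Proc. Amer. Math. Soc. \textbf{141} (2013), 857--865.

\bibitem{KS}
R.~Kenyon and J.~Smillie, \emph{Billiards on rational-angled triangles}, Comment. Math. Helv. \textbf{75} (2000), 65--108.

\bibitem{LNZ}
A.~Larsen, C.~Norton, and B.~Zykoski, \emph{Strongly obtuse rational lattice triangles}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2009.00174.

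\bibitem{MW}
M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. \textbf{167} (2018), 1--40.

\bibitem{Puchta}
J.-C. Puchta, \emph{On triangular billiards}, Comment. Math. Helv. \textbf{76} (2001), 501--505; arXiv:1105.1629.

\bibitem{Veech}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\bibitem{Vorobets}
Ya.~B. Vorobets, \emph{Planar structures and billiards in rational polygons: the Veech alternative}, Russian Math. Surveys \textbf{51} (1996), 779--817.

\bibitem{Ward}
C.~C. Ward, \emph{Calculation of Fuchsian groups associated to billiards in a rational triangle}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 1019--1042.

\end{thebibliography}

\end{document}
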